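\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{algorithm,algorithmic,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\S{\mathcal{S}}

\title{Near-Optimal Adaptive Compressed Sensing:\\ A Short Proof by Counting Inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the recovery guarantees for Compressive Adaptive Sense and Search (CASS), the procedure of Malloy and Nowak. CASS finds the support of a non-negative $k$-sparse vector in $\R^n$ from $2k\log_2(n/k)$ noisy measurements, at a signal-to-noise ratio (SNR) of order $\log k$. The original analysis separates signal from noise by a sequence of thresholds, once for non-negative signals and again for signed signals. We replace both arguments with one observation: a step that discards $D$ signal-bearing intervals must have ranked at least $D^2$ pairs of measurements in the wrong order. Both guarantees follow for the unmodified procedure, in stronger form. The failure probability $\delta$ for exact recovery becomes $\delta^2/15$, and the SNR required for partial recovery no longer depends on $k$.
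\end{abstract}

\section{Introduction}
An adaptive sensing system can spend its energy where earlier measurements suggest the signal lies. Malloy and Nowak \cite{MN} showed that a very plain strategy of this kind is nearly optimal. Their procedure, CASS, measures sums over intervals, keeps the $k$ intervals with the largest readings, halves them, and repeats.

Every decision CASS makes depends only on the order of its readings. This paper analyzes it in the same terms, by counting pairs of readings that are out of order.

\subsection{Problem Setup and Background}
A vector $\bm{x}\in\R^n$ with $k$ non-zero entries is observed through
\begin{equation}\label{eq:model}
y_i=\langle \bm{a}_i,\bm{x}\rangle+z_i,\qquad i=1,\dots,m,
\end{equation}
with independent standard normal noise $z_i$. Each $\bm{a}_i$ may depend on $y_1,\dots,y_{i-1}$, and the total energy $\sum_i\|\bm{a}_i\|_2^2$ may not exceed a budget $M$. The task is to locate the non-zero entries.

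For very sparse signals, exact recovery with sensing vectors fixed in advance needs amplitudes of order $\sqrt{(n/M)\log n}$ \cite{ASZ}. The corresponding lower bound for adaptive sensing, over a slightly enlarged signal class, has order $\sqrt{(n/M)\log k}$ \cite{Castro}. CASS attains this order for non-negative signals.

\subsection{Main Results and Contributions}
The main theorem of \cite{MN} states that CASS recovers the support of a non-negative signal with probability at least $1-\delta$ when
\[
\mathrm{SNR}\ge 20\log(8k/\delta).
\]
Its companion treats entries of either sign on a random support. It bounds the expected number of support errors by $k\epsilon$ when
\begin{equation}\label{eq:old}
\mathrm{SNR}\ge 20\log k+40\log(8/\epsilon).
\end{equation}

We derive both from a single inequality, Lemma~\ref{lem:inv}. CASS keeps $k$ intervals on each step, and at most $k$ intervals contain signal. So if it discards $D$ intervals that contain signal, it keeps at least $D$ that contain none, and these form $D^2$ inverted pairs. The probability that a given pair is inverted is bounded by one Gaussian tail. Summing the resulting bound on $\E[D^2]$ over the steps gives the main theorem. Summing its square root gives the companion, with \eqref{eq:old} relaxed to $\mathrm{SNR}\ge 30\log(8/\epsilon)$.

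\subsection{Prior Work}
The procedure, its energy allocation, and the original forms of both theorems are due to Malloy and Nowak \cite{MN}. The accounting of energy and measurements below is theirs. So is the idea, introduced in \cite{MNcbs}, of making the error probability decay geometrically across steps. Bisection, and the isolation of non-zero entries by a random partition, appear earlier in the work of Iwen \cite{Iwen}. Related search procedures are studied in \cite{KSS,BPX,CT}. The simplest previous proof we know for CASS itself is the one in \cite{MN}.

Bounding a selection error by pairwise errors is a standard device in coding and ranking. For $k=1$, the analyses of compressive binary search \cite{DA,MNcbs} already compare the two halves of an interval directly. The fact that $D$ exchanged items produce $D^2$ discordant pairs appears in the study of top-$k$ lists by Fagin, Kumar and Sivakumar \cite{FKS}. A single round of top-$k$ selection is analyzed in depth in \cite{BMNT}. Our contribution is to use the quadratic count as a second moment bound for each step of CASS. No result from these papers is used in the proofs.

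\subsection{Notation}
Logarithms are natural unless a base is shown. We write $\rho$ for the SNR. The only probabilistic estimate we quote is the Gaussian tail bound: if $Z\sim\mathcal{N}(0,\sigma^2)$ and $t\ge0$, then
\begin{equation}\label{eq:tail}
\P(Z\ge t)\le \tfrac12 e^{-t^2/(2\sigma^2)}.
\end{equation}

\section{Problem Details}
As in \cite{MN}, $k$ and $n$ are powers of two with $k<n$. Let $\S$ be the support of $\bm{x}$, so $|\S|=k$. Let $x_{\min}>0$ be a number such that $|x_i|\ge x_{\min}$ for all $i\in\S$, and put
\[
\rho=x_{\min}^2M/n .
\]
When $\S$ is random, the non-zero values may depend on $\S$ in any way, and the noise is independent of $\bm{x}$.

An estimate $\widehat\S$ is judged by $\P(\widehat\S\ne\S)$, or by the size $d(\widehat\S,\S)$ of the symmetric difference of the two sets. CASS returns exactly $k$ indices, so $d(\widehat\S,\S)=2|\S\setminus\widehat\S|$.

\section{Compressive Adaptive Sense and Search}

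\subsection{The CASS Procedure}
Alg.~\ref{alg:cass} is the procedure of \cite{MN}. We omit its amplitude estimates, which play no part in either theorem.

\begin{algorithm}[h]
\caption{CASS \cite{MN}}\label{alg:cass}
\begin{algorithmic}
\STATE \textbf{input:} $k$, $M$, and $\epsilon\in(0,1]$
\STATE $\ell_0=\min\{4\cdot2^{\lceil\log_2(k/\epsilon)\rceil},\,n\}$
\STATE $s_0=1+\log_2(n/\ell_0)$
\STATE $\gamma=1+(4k/\ell_0)\sum_{s=2}^{s_0}s2^{-s}$
\STATE cut $\{1,\dots,n\}$ into $\ell_0$ intervals of equal length
\FOR{$s=1,\dots,s_0$}
\STATE for each current interval $J$, measure
\STATE $\qquad y_J=\sqrt{Ms/(\gamma n)}\,\sum_{i\in J}x_i+z_J$
\STATE keep the $k$ intervals with largest $|y_J|$; discard the rest
\STATE if $s<s_0$, replace each kept interval by its two halves
\ENDFOR
\STATE \textbf{output:} $\widehat\S$, the union of the $k$ kept singletons
\end{algorithmic}
\end{algorithm}

The intervals measured on step $s$ are disjoint and have length $n2^{1-s}/\ell_0$. An index belongs to $\widehat\S$ unless an interval containing it is discarded.

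The definition of $\ell_0$ gives
\begin{equation}\label{eq:l0}
2k\le\ell_0\le 8k/\epsilon,\qquad \ell_0\ge 4k/\epsilon\ \text{ unless }\ \ell_0=n.
\end{equation}
In particular, no step measures more than $\ell_0$ intervals. Also $\gamma\le5/2$: if $\ell_0=n$ then $\gamma=1$, and otherwise $\gamma\le1+\sum_{s\ge2}s2^{-s}=5/2$.

\subsection{Theoretical Guarantees}
The first theorem has the hypotheses of \cite[Theorem~1]{MN}, where the failure probability is bounded by $\delta$.

\begin{thm}\label{thm:exact}
Let $\bm{x}$ be non-negative, let $\delta\in(0,1]$, and run Alg.~\ref{alg:cass} with $\epsilon=1$. If
\[
x_{\min}\ge\sqrt{20\frac nM\Big(\log k+\log\frac8\delta\Big)},
\]
then $\P(\widehat\S\ne\S)\le\delta^2/15\le\delta$. The procedure spends energy exactly $M$ and takes $m=2k\log_2(n/k)$ measurements.
\end{thm}
\begin{proof}
The proof is given in Appendix A.
\end{proof}

Entries of opposite sign can cancel inside an interval, so the second theorem concerns partial recovery. Its amplitude condition is implied by \eqref{eq:old}, the condition of \cite[Theorem~2]{MN}.

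\begin{thm}\label{thm:partial}
Let $\S$ be a uniformly random set of size $k$, let the signs be arbitrary, and run Alg.~\ref{alg:cass} with any $\epsilon\in(0,1]$. If
\[
x_{\min}\ge\sqrt{30\frac nM\log\frac8\epsilon},
\]
then $\E[d(\widehat\S,\S)]\le k\epsilon$. The procedure spends energy exactly $M$ and takes
\[
m\le 8k/\epsilon+2k\log_2(n/k)
\]
measurements. If $k/\epsilon$ is a power of two and $4k/\epsilon\le n$, then $m=4k/\epsilon+2k\log_2(n\epsilon/(4k))$.
\end{thm}
\begin{proof}
The proof is given in Appendix B.
\end{proof}

The proviso $4k/\epsilon\le n$ is implicit in \cite{MN}. When it fails, the procedure measures each coordinate once and $m=n$.

\subsection{Discussion}
The argument in \cite{MN} is already elementary. It chooses a threshold for every step and bounds two families of events: signal falling below the threshold, and noise rising above it. For signed signals it repeats this analysis with three classes of measurements, computes an occupancy probability, and conditions on the event that the search recovers as many entries as were isolated.

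The proof here has no thresholds and one kind of error event, the inversion of a pair. The noise is analyzed once, for all signals, and no global success event is needed. This is also why $\log k$ disappears from Theorem~\ref{thm:partial}. That term pays for finding \emph{every} isolated entry, whereas the theorem only asks that few be missed on average.

The simplification loses nothing in the coefficient of $\log k$ in Theorem~\ref{thm:exact}, because $20$ is the best possible for Alg.~\ref{alg:cass}. To see this, take $\epsilon=1$ and $\rho=c\log k$ with $0<c<20$. Let $k$ and $n/k$ tend to infinity, so that $\gamma\to5/2$. Place one entry equal to $x_{\min}$ in each of $k$ different initial intervals. Their readings on the first step have mean $\mu=\sqrt{\rho/\gamma}$. For standard normal $z$, put
\[
p=\P(\mu/2<z<3\mu/2)=k^{-c/20+o(1)}.
\]
Each of these $k$ intervals has $|y_J|<\mu/2$ with probability $p$. Each of the other $3k$ has $|y_J|>\mu/2$ with probability at least $p$. By independence, both kinds of reading occur with probability at least $1-2(1-p)^k$, which tends to one. In that case the $k$ kept intervals are not the $k$ occupied ones, and recovery fails.

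\section{Conclusion}
Both guarantees for CASS follow from counting inverted pairs. The count also shows that any fixed fraction of a random support can be recovered, in expectation, at an SNR independent of $n$ and $k$. It does not address cancellation within an interval. The question raised in \cite{MN}, of exact recovery of signed signals from order $k\log n$ measurements at an SNR of order $\log k$, is not settled here.

\section*{Appendix A}
Call an interval $J$ \emph{empty} if $J\cap\S=\emptyset$, and \emph{strong} if $|\sum_{i\in J}x_i|\ge x_{\min}$. Let $D_s$ be the number of strong intervals discarded on step $s$.

\begin{lem}\label{lem:inv}
For any signs and any $\epsilon\in(0,1]$,
\[
\E[D_s^2]\le k\ell_0\,e^{-s\rho/10}.
\]
\end{lem}
\begin{proof}
Condition on $\bm{x}$ and the earlier steps. At most $k$ of the current intervals meet $\S$ and exactly $k$ are kept, so at least $D_s$ kept intervals are empty. Each of them outranks every discarded interval. Hence, among the current intervals,
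\[
D_s^2\le\#\{(J,J'): J\text{ strong},\ J'\text{ empty},\ |y_{J'}|\ge|y_J|\}.
\]
There are at most $k\ell_0$ strong--empty pairs. For each one, $|y_J|=|\mu+z|$ and $y_{J'}=z'$, where $z,z'$ are independent standard normals and $\mu\ge\sqrt{s\rho/\gamma}\ge\sqrt{2s\rho/5}$. By \eqref{eq:tail} with $\sigma^2=2$, the pair is counted with probability at most
\[
\P(|z'|\ge\mu+z)\le2\P(z'-z\ge\mu)\le e^{-s\rho/10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Since $\bm{x}\ge0$, every interval meeting $\S$ is strong, so an error forces $D_s\ge1$ for some $s$. We have $\ell_0\le4k$ and $e^{-\rho/20}\le\delta/(8k)$. Thus
\[
\P(\widehat\S\ne\S)\le\sum_s\E[D_s^2]
\le4k^2\sum_{s\ge1}\Big(\frac{\delta}{8k}\Big)^{2s}\le\frac{\delta^2}{15}.
\]

It remains to count resources. For any $\epsilon$, step $1$ covers $n$ coordinates and step $s\ge2$ covers $2k\cdot n2^{1-s}/\ell_0$. Each coordinate covered on step $s$ costs energy $Ms/(\gamma n)$, so the total is $M$ by the definition of $\gamma$. The number of measurements is
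\begin{equation}\label{eq:m}
m=\ell_0+2k\log_2(n/\ell_0).
\end{equation}
For $\epsilon=1$, $\ell_0$ is $2k$ or $4k$, and both give $m=2k\log_2(n/k)$.
\end{proof}

\section*{Appendix B}
\begin{proof}[Proof of Theorem~\ref{thm:partial}]
The energy was computed above. The claims about $m$ follow from \eqref{eq:l0} and \eqref{eq:m}, with $\ell_0=4k/\epsilon$ in the exact case.

Let $C$ count the indices of $\S$ that share their initial interval with another index of $\S$. Any other index missed by $\widehat\S$ is the only point of $\S$ in some discarded interval, which is therefore strong. Hence
\[
|\S\setminus\widehat\S|\le C+\sum_sD_s.
\]
Two distinct uniformly random indices share an initial interval with probability $(n/\ell_0-1)/(n-1)$. This is zero if $\ell_0=n$, and at most $1/\ell_0\le\epsilon/(4k)$ otherwise. So $\E[C]\le k\epsilon/4$.

By Lemma~\ref{lem:inv}, with $\ell_0\le8k/\epsilon$ and $e^{-\rho/10}\le(\epsilon/8)^3$,
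\[
\E[D_s]\le\sqrt{\E[D_s^2]}\le k(\epsilon/8)^{(3s-1)/2}\le k(\epsilon/8)^s.
\]
These terms sum to at most $k\epsilon/7$. Therefore
\[
\E[d(\widehat\S,\S)]\le2\,(k\epsilon/4+k\epsilon/7)\le k\epsilon.\qedhere
\]
\end{proof}

\begin{thebibliography}{11}
\bibitem{MN} M.~L. Malloy and R.~D. Nowak, ``Near-optimal adaptive compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~7, 2014. arXiv:1306.6239.

\bibitem{ASZ} S.~Aeron, V.~Saligrama, and M.~Zhao, ``Information theoretic bounds for compressed sensing,'' arXiv:0804.3439.

\bibitem{Castro} R.~M. Castro, ``Adaptive sensing performance lower bounds for sparse signal detection and support estimation,'' arXiv:1206.0648.

\bibitem{MNcbs} M.~L. Malloy and R.~D. Nowak, ``Near-optimal compressive binary search,'' arXiv:1203.1804.

\bibitem{Iwen} M.~Iwen, ``Group testing strategies for recovery of sparse signals in noise,'' in \emph{Proc. 43rd Asilomar Conf. on Signals, Systems and Computers}, 2009, pp.~1561--1565.

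\bibitem{KSS} A.~Krishnamurthy, J.~Sharpnack, and A.~Singh, ``Recovering graph-structured activations using adaptive compressive measurements,'' arXiv:1305.0213.

\bibitem{BPX} G.~Braun, S.~Pokutta, and Y.~Xie, ``Info-Greedy sequential adaptive compressed sensing,'' arXiv:1407.0731.

\bibitem{CT} R.~M. Castro and E.~T\'anczos, ``Adaptive compressed sensing for support recovery of structured sparse sets,'' arXiv:1410.4593.

\bibitem{DA} M.~A. Davenport and E.~Arias-Castro, ``Compressive binary search,'' in \emph{Proc. IEEE Int. Symp. on Information Theory}, 2012. arXiv:1202.0937.

\bibitem{FKS} R.~Fagin, R.~Kumar, and D.~Sivakumar, ``Comparing top $k$ lists,'' \emph{SIAM J. Discrete Math.}, vol.~17, no.~1, pp.~134--160, 2003.

\bibitem{BMNT} C.~Butucea, E.~Mammen, M.~Ndaoud, and A.~B. Tsybakov, ``Variable selection, monotone likelihood ratio and group sparsity,'' arXiv:2112.15042.
\end{thebibliography}

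\end{document}
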